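\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\QEDend}{\hfill Q.E.D.\par\medskip}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\best}{\operatorname{best}}
\newcommand{\Sel}{\operatorname{Sel}}

\begin{document}
\title{Fast and Strongly Polynomial Construction of\\ Optimal AIFV Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an optimal $K$-ary almost instantaneous fixed-to-variable length (AIFV) code for a source with $n$ symbols can be constructed in strongly polynomial time. The number of operations is polynomial in both $n$ and $K$ and does not depend on the precision $b$ of the probabilities. For the binary (resp.\ ternary) code alphabet, we give an algorithm with $O(n^2\log^2 n\cdot\min\{b,n\log n\})$ (resp.\ $O(n\log^3 n\cdot\min\{b,n\log n\})$) operations. The best previous bound for the binary case is $O(n^3b)$.
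\end{abstract}

\section{Introduction}\label{sec-1}
For a memoryless source with $n$ symbols, the Huffman code \cite{Huffman} is the best code with a single code tree, and it can be built in $O(n\log n)$ time. Yamamoto, Tsuchihashi, and Honda \cite{YTH} obtained shorter codes by switching among several trees. Their binary (resp.\ $K$-ary, $K\geq3$) AIFV code has two (resp.\ $K-1$) trees and a decoding delay of at most two bits (resp.\ one code symbol). Hashimoto and Iwata \cite{HI} later proved that binary AIFV codes are optimal among the codes with finitely many code tables and two bits of delay. But an optimal AIFV code is much harder to find than a Huffman code. Theorem~2 of \cite{YTH} states that an optimal binary or ternary code is reached after finitely many rounds, each of which solves two integer programs and updates a cost charged to incomplete nodes. It gives no bound on the number of rounds.

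In the binary case, Iwata and Yamamoto \cite{IY} replaced the integer programs by an $O(n^5)$ dynamic program. Golin and Harb reduced this to $O(n^3)$ \cite{GH2} and showed that $O(b)$ rounds of bisection suffice for $b$-bit probabilities \cite{GH1}. The resulting bound $O(n^3b)$ is the best one known to us. They left faster algorithms and strongly polynomial algorithms as open problems \cite{GHtalk}. For more than two trees, termination of the iterative method is proved in \cite{DGZ}. Golin and Patupat \cite{GP} gave a general framework based on the ellipsoid method and applied it to the binary AIFV-$m$ codes of \cite{HYH} with fixed $m$. The number of operations in that framework also grows with $b$. The underlying problem is a Markov decision problem. Such problems are strongly polynomial for a fixed discount factor \cite{Ye}, but we know of no such result in general; see \cite{SLC} for a recent obstacle.

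In this paper, we give a strongly polynomial construction for every $K\geq2$, whose running time is polynomial in $K$ as well. For $K\geq3$, the main point is that an optimal code returns to its first tree within an expected time $2^{{\rm poly}(n,K)}$, however small the probabilities are. We also gain a factor of at least $n/\log^2n$ over $O(n^3b)$ in the binary case, and we solve the ternary case in time nearly linear in the input length $nb$. These bounds come from an exchange argument that removes one dimension from the dynamic program.

In Section~\ref{sec-2}, we recall the AIFV codes and prove two general lemmas. The $K$-ary codes are treated in Section~\ref{sec-3} (Theorem~\ref{th-K}). The faster binary and ternary algorithms are derived in Section~\ref{sec-4} (Theorems~\ref{th-DP} and~\ref{th-main}). Finally, the bounds are compared with the earlier ones in Section~\ref{sec-5}.

\section{AIFV codes and costs of code trees}\label{sec-2}
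\subsection{Definition of AIFV codes}
The source is stationary and memoryless, with symbols $1,\dots,n$, $n\geq2$, and probabilities $p_1\geq\cdots\geq p_n>0$. Running time means the number of arithmetic operations and comparisons. When $b$ appears, the $p_i$ are rational with a common denominator at most $2^b$. An algorithm is strongly polynomial if its running time is polynomial in $n$ and $K$ and, for rational input, all its numbers have polynomial length.

Only the shapes of the trees affect the code length, so we refer to \cite{YTH} for the branch labels and the decoders.

\begin{definition}[$K$-ary AIFV code, $K\geq3$]
The code consists of trees $T_0,\dots,T_{K-2}$.
\begin{itemize}
\item[(A)] A node other than the root is a complete node, which has $K$ children and no symbol, or a node of {\em type} $j$, $0\leq j\leq K-2$, which has a symbol and $j$ children, or an empty leaf.
\item[(B)] The root of $T_k$ is either complete with $K-k$ children, or has a symbol and $j-k$ children, where $k<j\leq K-2$. In the latter case its type is $j$.
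\end{itemize}
\end{definition}

\begin{definition}[Binary AIFV code]
The code consists of trees $T_0$ and $T_1$.
\begin{itemize}
\item[(A)] A node of $T_0$ is a complete node with two children, a leaf with a symbol (type 0), an empty leaf, or a {\em master node} (type 1). A master node has a symbol and a single subtree, which starts two levels below it.
\item[(B)] $T_1$ consists of two trees of the kind in (A), attached at depths 1 and 2.
\end{itemize}
\end{definition}

Each symbol occurs once in each tree, and its code length is its depth. The encoder starts with $T_0$ and uses $T_j$ after a symbol of type $j$. A code is optimal if it minimizes the limiting expected length per source symbol.

Let $C=(C_0,C_1,\dots)$ be a cost vector, always with $C_0=0$. If symbol $i$ has depth $l_i$ and type $j_i$ in a tree $T$, we put
\[
J(T,C)=\sum_{i=1}^n p_i(l_i+C_{j_i}),\qquad F_k(C)=\min_{T_k}J(T_k,C).
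\]
Contracting a non-root complete node with only one nonempty subtree lowers $J$. Hence a minimizer has $l_i\leq n$ for $K\geq3$ and $l_i\leq2n$ for $K=2$. We cut empty subtrees down to empty leaves, so that for $K\geq3$ no node of a minimizer is deeper than $n+1$. If $0\leq C_j\leq1$ for all $j$, then by exchanging symbols we can choose a {\em sorted} minimizer, in which $l_i$ and $l_i+C_{j_i}$ are nondecreasing in $i$.

\begin{remark}
Empty leaves stand for unused codewords, which \cite{YTH} also allows for $K\geq3$. For $K=2$ and $C_1>0$, a minimizer has none. Indeed, an empty subtree could be removed with a gain by contracting its parent, by turning a master node into a leaf, or, at the top of $T_1$, by splitting the other subtree at its root.
\end{remark}

\subsection{Optimality criterion and counting lemma}
The first lemma is the usual criterion for average-cost problems, and it also underlies \cite{YTH,GH1,GP}. The second is a form of a lemma of Goemans \cite{Radzik}.

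\begin{lemma}\label{lem-opt}
Suppose that
\begin{equation}\label{eq-fix}
F_k(C^*)=F_0(C^*)+C_k^*\quad\text{for all }k.
\end{equation}
Then every code whose trees attain the values $F_k(C^*)$ is optimal, and its average length is $L^*=F_0(C^*)$.
\end{lemma}
\pf Every code satisfies $J(T_k,C^*)-C_k^*\geq L^*$, and the stated codes satisfy it with equality. Take expectations and sum over $N$ encoding steps. The terms in $C^*$ telescope to $O(1)$, and the rest is the expected code length. \QEDend

\begin{lemma}\label{lem-count}
Let $c\in\mathbb R^D$, and let $y_1,\dots,y_N\in\mathbb Z^D$ have entries of absolute value at most $\Lambda\geq2$. If $0<c\cdot y_{t+1}\leq\frac12c\cdot y_t$ for all $t<N$, then $N=O(D\log(D\Lambda))$.
\end{lemma}
\pf Each $c\cdot y_t$ exceeds the sum of the later ones. So the $2^N$ subset sums of the $y_t$ are distinct, and $2^N\leq(2N\Lambda+1)^D$. \QEDend

\section{$K$-ary AIFV codes for $K\geq3$}\label{sec-3}
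\subsection{Return time to $T_0$}
Adding an empty child to the root turns a tree $T_k$ into a tree $T_{k-1}$. Placing a tree $T_0$ below a complete root gives a tree $T_{K-2}$. Hence $F_0\leq F_1\leq\cdots\leq F_{K-2}\leq F_0+1$, and the continuous map $C\mapsto(F_k(C)-F_0(C))_k$ sends the simplex $0\leq C_1\leq\cdots\leq C_{K-2}\leq1$ into itself. By Brouwer's theorem, this simplex contains a solution $C^*$ of \eqref{eq-fix}. We fix one.

\begin{lemma}\label{lem-eta}
$C_1^*\geq\eta$, where $\eta=1/(4K^3n^K)$.
\end{lemma}
\pf All costs are taken at $C^*$. Put $C^*_{K-1}=1$ and $c_k=C_k^*-C_{k-1}^*\geq0$. Then $c_k=F_k-F_{k-1}$ for $k\leq K-2$, and $c_{K-1}=1+F_0-F_{K-2}$.

We first bound $c_{K-1}$. Let $w=1-p_1$. In a minimizer $T_0$, some child of the root has a subtree of probability at least $w/K$. Detach it, leaving an empty leaf, and make it and the remaining tree the two children of a complete root. This tree $T_{K-2}$ shows that $c_{K-1}\geq w/K$. Next, using symbol 1 as one child and a prefix code for the other symbols below the second child, we get $F_{K-2}\leq1+nw$. Also $F_0=L^*\geq1/(K-1)$, because each null codeword raises the index of the tree. Thus $c_{K-1}\geq1/K-nw$. The two bounds give
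\begin{equation}\label{eq-clast}
c_{K-1}\geq\frac1{K(nK+1)}.
\end{equation}

Now take a sorted minimizer $T_k$, $1\leq k\leq K-2$. If its root has symbol 1 and type $j>k$, the same tree is a tree $T_{k-1}$ whose root has type $j-1$. Hence
\begin{equation}\label{eq-case1}
c_k\geq p_1c_j\quad\text{for some $j$ with }k<j\leq K-2.
\end{equation}
Otherwise the root is complete, and we claim that
\begin{equation}\label{eq-case2}
c_k\geq p_1c_{K-1}/(nK+1).
\end{equation}
The root of a tree $T_{k-1}$ may have one more child. If $l_1\geq2$, moving the subtree at symbol 1 to this new place gives $c_k\geq p_1$, which implies \eqref{eq-case2}. So let $l_1=1$. Let symbol 1 have type $j$, and let $w'$ be the probability strictly below it. Moving its heaviest subtree to the new place gives $c_k\geq w'/K$.

Alternatively, choose a leaf $v$ in the subtree of another child of the root, and move the $j$ subtrees of symbol 1 below $v$. The node $v$ gets type $j$ if it has a symbol, and becomes complete otherwise. Then delete the node of symbol 1 and assign this symbol to the root. The result is a tree $T_{k-1}$ whose root has type $K-2$. Symbol 1 saves $p_1(c_{K-1}+C_j^*)$, the node $v$ loses at most $p_1C_j^*$, and the moved subtrees lose at most $nw'$. Hence $c_k\geq p_1c_{K-1}-nw'$, and \eqref{eq-case2} follows.

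Starting from $k=1$, we apply \eqref{eq-case1} at most $K-3$ times, and then \eqref{eq-case2} and \eqref{eq-clast}. Since $p_1\geq1/n$, we obtain $c_1\geq n^{2-K}/(K(nK+1)^2)\geq\eta$. \QEDend

Let $h$ be the least index with $n\sum_{i>h}p_i<\eta p_h$. We call the symbols $1,\dots,h$ {\em heavy} and the others {\em light}. For $i<h$ we have $n^2p_{i+1}\geq\eta p_i$, so that $p_h\geq(\eta/n^2)^n$. Define the integer
\[
\Gamma=Kn^K(n^2/\eta)^n,
\]
whose length is polynomial in $n$ and $K$.

\begin{definition}[Admissible trees]
A tree is admissible if $l_1\leq\cdots\leq l_n\leq n$ and either its root has a symbol or some heavy symbol is at a leaf. A code is admissible if all its trees are.
\end{definition}

\begin{lemma}\label{lem-return}
\begin{itemize}
\item[(a)] Each $F_k(C^*)$ is attained by an admissible tree.
\item[(b)] Let $P$ be the transition matrix of the tree index of an admissible code. If $u_0=0$ and $u\leq Pu+\Delta\one$, then $\Delta\geq0$ and $u\leq\Gamma\Delta\one$.
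\end{itemize}
\end{lemma}
\pf (a) Suppose that a sorted minimizer has a complete root and no heavy symbol at a leaf. A deepest heavy symbol $x$ has some type $j\geq1$, and only light symbols lie below it. Choose a leaf $v$ in the subtree of a child of the root that does not contain $x$. It is empty or light. Replace $v$ by a complete node whose children are $v$, the $j$ subtrees of $x$, and empty leaves. Now $x$ is a leaf, which saves $p_xC_j^*\geq\eta p_h$ by Lemma~\ref{lem-eta}. Only light symbols move, each by at most $n$ levels. By the choice of $h$ the cost decreases, a contradiction.

(b) If the root of the current tree has a symbol, this is symbol 1, and it raises the index. Otherwise a heavy symbol leads to index 0. So from any index, the chain enters 0 within $K-1$ steps with probability at least $p_1^{K-2}p_h$. The first time $\tau\geq1$ at index 0 therefore has mean $E_k\tau\leq\Gamma$ from every index $k$. Iterating the inequality up to time $\tau$ gives $u_k\leq\Delta E_k\tau$. The case $k=0$ shows that $\Delta\geq0$. \QEDend

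\subsection{Construction of code trees}
Let $\hat F_k(C)$ be the minimum of $J(T_k,C)$ over admissible trees. For any real $C$, it can be computed by a top-down dynamic program in the manner of \cite{GR,IY}.

A vertex records the current depth $d\leq n$, the number $i$ of symbols already placed, the number $f$ of free nodes at depth $d$, the number $f'$ of nodes already created at depth $d+1$, and whether the root has a symbol or a heavy leaf has occurred. One kind of edge places symbol $i+1$ with type $j$, has length $p_{i+1}(d+C_j)$, and changes $(f,f')$ to $(f-1,f'+j)$. The other kind makes all free nodes complete and passes to depth $d+1$ with the counts $(Kf+f',0)$. The counts can be truncated at $n$, and the start vertices are given by the choices for the root. Thus $\hat F_k(C)$ and a minimizer are found as a shortest path in an acyclic graph with $O(Kn^4)$ edges.

\subsection{Global optimization}
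Define the concave functions
\[
M(C)=\min_k\{\hat F_k(C)-C_k\},\qquad \Psi(C)=M(C)+\frac1{2K\Gamma}\sum_kC_k.
\]
In the maximum norm $\|\cdot\|$, their Lipschitz constants are at most 2 and 3. By Lemma~\ref{lem-return}(a), $M(C^*)=L^*$. Golin and Patupat \cite{GP} maximize the counterpart of $M$ exactly by the ellipsoid method. We instead solve rescaled problems to a precision that depends only on $n$ and $K$, in the spirit of Tardos \cite{Tardos}.

We use the following case of \cite[Theorem 4.3.13]{GLS}. Let a convex function $\psi:\mathbb R^D\to\mathbb R$ be given by an oracle that returns rational approximations of any prescribed accuracy at rational points. Then, for rational $\varepsilon>0$, a rational point $\xi$ with $\psi(\xi)\leq\min_{\|\xi'\|\leq1}\psi(\xi')+\varepsilon$ can be found in oracle time polynomial in $D$ and the length of $\varepsilon$.

\begin{algorithm}\label{alg-K}\
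\begin{enumerate}
\item Let $\pi$ be any admissible code.
\item For the trees $T_k$ of $\pi$, solve the linear equations $J(T_k,C^\pi)=L^\pi+C^\pi_k$ for $C^\pi$ and $L^\pi$. Put $e=L^\pi-M(C^\pi)$. If $e=0$, output $\pi$.
\item Apply the above result, with $D=K-2$ and $\varepsilon=1/(24K^2\Gamma^3)$, to
\[
\psi(\xi)=\frac{\Psi(C^\pi)-\Psi(C^\pi+\Gamma e\xi)}{\Gamma e}.
\]
Put $C=C^\pi+\Gamma e\xi$ for the resulting point $\xi$.
\item Replace $\pi$ by admissible trees attaining the values $\hat F_k(C)$, and go to step 2.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th-K}
Algorithm~\ref{alg-K} outputs an optimal $K$-ary AIFV code after $O(nK\log(nK))$ iterations. It is strongly polynomial in $n$ and $K$.
\end{theorem}
\pf The equations in step 2 have a unique solution, since Lemma~\ref{lem-return}(b) applied to $\pm u$ shows that the homogeneous system has only the zero solution.

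We first show that $\Psi$ has a sharp maximum at $C^*$. Let $T_k^*$ be admissible minimizers for $C^*$, with transition matrix $P^*$. For any $C$, put $u=C-C^*$ and $\Delta=L^*-M(C)$. Then
\[
C_k+M(C)\leq J(T_k^*,C)=L^*+C_k^*+(P^*u)_k,
\]
that is, $u\leq P^*u+\Delta\one$. Lemma~\ref{lem-return}(b) gives
\begin{equation}\label{eq-upper}
\Delta\geq0,\qquad u\leq\Gamma\Delta\one.
\end{equation}
So the gap $\Psi(C^*)-\Psi(C)=\Delta-\sum_ku_k/(2K\Gamma)$ is at least $\Delta/2$, and it is at least $-u_k/(2K\Gamma)$ for each $k$. Hence
\begin{equation}\label{eq-sharp}
\|C-C^*\|\leq2K\Gamma\,(\Psi(C^*)-\Psi(C)).
\end{equation}

Next consider the current code $\pi$, with transition matrix $P$. Put
\[
\rho_k=J(T_k,C^*)-F_k(C^*)\geq0,\qquad\rho=\sum_k\rho_k,\qquad\lambda=L^\pi-L^*,
\]
and now let $u=C^\pi-C^*$. Then $u_k=(Pu)_k+\rho_k-\lambda$. Applying Lemma~\ref{lem-return}(b) to $-u$ and to $u$, we obtain
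\[
0\leq\lambda\leq\rho,\qquad-\Gamma\lambda\one\leq u\leq\Gamma\rho\one.
\]
Since $e=\lambda+(L^*-M(C^\pi))$ is a sum of two nonnegative terms, these bounds and \eqref{eq-upper} give
\begin{equation}\label{eq-e}
\|C^\pi-C^*\|\leq\Gamma e,\qquad 0\leq e\leq\rho+2\|u\|\leq3\Gamma\rho.
\end{equation}
If $e=0$, then $C^\pi=C^*$ and $L^\pi=L^*$, so $\pi$ is optimal by Lemma~\ref{lem-opt}. Otherwise $\rho>0$, and $C^*$ lies in the cube searched in step 3. Then $\Psi(C^*)-\Psi(C)\leq\Gamma e\varepsilon$, and \eqref{eq-sharp} gives $\|C-C^*\|\leq e/(12K\Gamma)$. Each new tree is within $2\|C-C^*\|$ of the minimum at $C^*$. So the new value of $\rho$ is at most $e/(6\Gamma)\leq\rho/2$.

The number $\rho$ is an integer combination of the $n(K-1)$ fixed numbers $p_i$ and $p_iC_j^*$, with coefficients at most $nK$ in absolute value. Lemma~\ref{lem-count} gives the bound on the iterations.

Finally, we evaluate $\psi(\xi)$ exactly by the dynamic program. Since $|\psi(\xi)|\leq3\|\xi\|$, we can round it to the requested number of binary digits by comparisons. So step 3 takes time polynomial in $n$ and $K$, and the length of $\xi$ is bounded in the same way. Only the trees are passed to the next iteration, so all numbers have polynomial length. \QEDend

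\section{Binary and ternary AIFV codes}\label{sec-4}
In this section $K\in\{2,3\}$. There are two trees and one cost, which we write as $C$. We call a node of type 1 a master node in both cases. Its subtree starts $\nu$ levels below it, where $\nu=2$ for $K=2$ and $\nu=1$ for $K=3$. Put
\[
\phi(C)=F_1(C)-F_0(C)-C,\qquad I=\Bigl[\frac1{K+1},\frac12\Bigr].
\]
By Lemma~\ref{lem-opt}, it suffices to find minimizers at a zero of the continuous function $\phi$.

\subsection{Range of the cost}
In the binary case, $\phi$ is known to have a zero in $(0,1]$ \cite{GH1}. Our exchange argument needs a smaller range.

\begin{lemma}\label{lem-range}
$\phi(1/(K+1))\geq0\geq\phi(1/2)$.
\end{lemma}
\pf We consider trees on subsets of the symbols, and call their total probability the weight.

{\em Binary case.} Let $C=1/3$. We claim that a tree $U$ at depth 1 and a tree $W$ at depth 2, of total weight $\omega$, can be replaced by one tree at depth 0 with a saving of at least $\omega/3$. We use induction on the number of symbols.
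\begin{itemize}
\item If $U$ is empty, move $W$ to the root.
\item If the root of $U$ is complete, there are three subtrees at depth 2. Move the heaviest to depth 1.
\item If $U$ is a leaf of weight $x$, then moving $W$ to depth 1 saves $\omega-x$, and making the leaf a master root above $W$ saves $2x/3$. One of these is at least $\omega/3$.
\item If the root of $U$ is a master node of weight $x$, make it a leaf, which saves $x/3$. By induction, $W$ and the subtree at depth 3 can be replaced by one tree at depth 1 with a saving of $(\omega-x)/3$.
\end{itemize}
Hence $F_0\leq F_1-1/3$. Now let $C=1/2$ and take a minimizer $T_0$. If its root is complete, move the lighter subtree down by one level. If the root is a master node, make its symbol a leaf at depth 1. Either way we get a tree $T_1$ of cost at most $F_0+1/2$.

{\em Ternary case.} Let $C\in I$. We claim that two trees at the same depth, of total weight $\omega$, can be merged into one tree at that depth at an extra cost of at most $3\omega/4$. We use induction on the number of nodes, and may assume that neither tree is empty.

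Suppose that neither root is a leaf. Take a new complete root. The symbol of each old master root becomes a leaf below it, at the extra cost $1-C\leq3/4$ per unit weight. The subtrees of the old roots are merged in pairs by induction. This gives exactly three children.

So let one tree be a leaf of weight $x$, and let the other have weight $w$. Making the leaf a master node above the other tree costs $Cx+w$.
\begin{itemize}
\item If the other tree is a leaf, we may assume $x\geq w$, and then $Cx+w\leq3\omega/4$.
\item Suppose that the other root is complete. We can instead merge its two lightest subtrees and insert the leaf as a child, at a cost of at most $x+w/2$. The mean of the two costs is at most $3\omega/4$.
\item Suppose that the other root is a master node of weight $x'$. We may assume $x\geq x'$, since otherwise exchanging the two symbols lowers the cost. We can put both symbols at leaves below a complete root, at the cost $x+(1-C)x'$. The mean of the two costs is $\frac{1+C}2x+\frac{2-C}2x'+\frac12(w-x')\leq3\omega/4$.
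\end{itemize}
This proves the claim. Merging the two subtrees of $T_1$ and deleting its root gives $F_0\leq F_1-1/4$. Finally, let $C=1/2$ and take a minimizer $T_0$. If its root is complete, merge its two lightest subtrees. Otherwise make the symbol of the root a leaf at depth 1. Either way $F_1\leq F_0+1/2$. \QEDend

\subsection{Kraft-like inequalities}
From now on $C\in I$. We raise $T_1$ by one level, which lowers its cost by 1, and regard both trees as forests. Thus $T_0$ has one root at depth 0, the ternary $T_1$ has two roots at depth 0, and the binary $T_1$ has one root at depth 0 and one at depth 1.

A symbol has {\em shape} $2d$ if it is at a leaf of depth $d$, and shape $2d+1$ if it is at a master node of depth $d$. Given the shapes, try to build the forest from the top, making every node without a symbol complete. The number $i_t$ of complete nodes at depth $t$ is $Ki_{t-1}$, plus the number of roots at depth $t$ and of master nodes at depth $t-\nu$, minus the number of symbols at depth $t$. The shapes can be realized if and only if $i_t\geq0$ for all $t$. Define vectors indexed by $t\geq0$ by
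\[
\bw(2d)_t=K^{-d}[d\leq t],\qquad\bw(2d+1)_t=K^{-d}[d\leq t]-K^{-d-\nu}[d+\nu\leq t],
\]
where $[\cdot]$ is the indicator. Let $\mathbf r$ be the sum of $\bw(2d)$ over the depths $d$ of the roots. Solving the recursion for $i_t$ gives $K^{-t}i_t=r_t-\sum_x\bw(\text{shape of }x)_t$. Hence the shapes can be realized if and only if
\begin{equation}\label{eq-kraft}
\sum_x\bw(\text{shape of }x)\leq\mathbf r.
\end{equation}

As in the coin collector method of Larmore and Hirschberg \cite{LH}, we split a shape into increments. Define the {\em coins}
\[
\ba_d=\bw(2d)-\bw(2d+1),\qquad\bb_d=\bw(2d+1)-\bw(2d+2),
\]
with prices $C$ and $1-C$, respectively. A symbol of shape $g$ holds the first $g$ coins of the list $\ba_0,\bb_0,\ba_1,\bb_1,\dots$, and their total price is its cost per unit probability. The coins vanish for $t<d$. For $t=d,d+1,\dots$, they are
\begin{align*}
K=2:&\quad\ba_d=2^{-d-2}(0,0,1,1,\dots),&\bb_d&=2^{-d-2}(4,2,1,1,\dots),\\
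K=3:&\quad\ba_d=3^{-d-1}(0,1,1,1,\dots),&\bb_d&=3^{-d-1}(3,1,1,1,\dots).
\end{align*}
In both cases,
\begin{equation}\label{eq-coins}
\bb_d\geq\ba_d\geq K\ba_{d+1},\qquad\bb_d\geq\bb_{d+1}+(K-1)\ba_{d+1}.
\end{equation}

Let $S(t)$ be the sum of the $t$ smallest probabilities. It is convex in $t$. Consider a sequence $X=(A_0,B_0,A_1,B_1,\dots)$ of integers in $[0,n]$ that is eventually zero. Give the coin $\ba_d$ to the $A_d$ least probable symbols, and $\bb_d$ to the $B_d$ least probable symbols. The cost of $X$ is
\[
\sum_d\{CS(A_d)+(1-C)S(B_d)\},
\]
and we call $X$ {\em feasible} if
\begin{equation}\label{eq-feas}
\sum_d(A_d\ba_d+B_d\bb_d)\geq n\one-\mathbf r.
\end{equation}
By \eqref{eq-kraft}, the sorted forests correspond to the nonincreasing feasible sequences.

The condition $A_{d+1}\leq B_d$ links consecutive levels. The next lemma shows that a large violation of it brings no advantage. Put $\kappa=K(K-1)$.

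\begin{lemma}\label{lem-repair}
Let $X$ be feasible and nonincreasing except at one place, where $A_{d+1}\geq B_d+\kappa$. Then some forest has cost at most that of $X$.
\end{lemma}
\pf Each symbol holds the first $f$ coins of $\ba_0,\dots,\bb_d$ and the first $g$ coins of $\ba_{d+1},\bb_{d+1},\dots$, for some $f$ and $g$. These coins form a shape unless $f\leq2d+1$ and $g\geq1$. We call such a symbol {\em broken}. There are $A_{d+1}-B_d\geq\kappa$ broken symbols. We give them shapes so that the sum of all coins does not decrease and the cost does not increase. Then \eqref{eq-kraft} holds.

Write $\ba=\ba_{d+1}$. A broken symbol will get shape $f+g-1$, $f+g$, or $f+g+1$. The change of price depends only on the parity of $f$. Lowering $f$ by 2 only enlarges the new coins, by \eqref{eq-coins}. So it suffices to estimate the gain in coins for $f\in\{2d,2d+1\}$.

Suppose that $f$ and $g$ are not both odd. Shape $f+g$ has the same price as before, and gains at least $(K-1)\ba$. Indeed, for $f=2d$ each of the last $g$ coins moves up one level, and in particular $\ba_{d+1}$ becomes $\ba_d$. For $f=2d+1$ and $g=2s$, the coin $\bb_{d+s}$ is replaced by $\bb_d$.

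Suppose that $f$ and $g=2s+1$ are both odd, and call the symbol {\em odd}. For $f=2d+1$, it holds all coins up to $\ba_{d+s+1}$ except $\bb_d$. We add $\bb_d$. We may then remove $\ba_{d+s+1}\leq\ba$, and after that $\bb_{d+s}\leq\bb_d$. Since $C\geq1/(K+1)$, this gives three choices:
\[
\begin{array}{c|c|c}
\text{shape}&\text{gain at least}&\text{change of price}\\\hline
f+g+1&K\ba&1-C\leq KC\\
f+g&(K-1)\ba&1-2C\leq(K-1)C\\
f+g-1&-\ba&-C
\end{array}
\]
Consider a group of $K+1$ (resp.\ $K$) odd symbols. Give its least probable member the first (resp.\ second) choice, and give the others the third choice. The total gain is nonnegative, and the cost does not increase.

If all broken symbols are odd, we can divide them into such groups, because every integer at least $K(K-1)$ is a sum of terms $K$ and $K+1$. Otherwise we form groups of size $K$ and give the third choice to the remaining odd symbols. There are at most $K-1$ of them, so their loss is covered by the gain of a broken symbol that is not odd. \QEDend

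\subsection{Construction of code trees}
Let $z_0$ be $n$ minus the number of roots at depth 0, and let $m_{-1}$ be the number of roots at depth 1. For a sequence $X$, put $m_d=A_d-B_d$ and
\begin{equation}\label{eq-state}
z_{d+1}=\begin{cases}2z_d-B_d-m_{d-1}&(K=2),\\3z_d-A_d-B_d&(K=3).\end{cases}
\end{equation}
For nonincreasing $X$, the numbers $B_d-z_d$ have the same initial value and recursion as $i_d$. So $K^{-d}(B_d-z_d)$ equals the slack of \eqref{eq-feas} in coordinate $d$. Both quantities are affine in $X$, so they agree for every $X$. Hence $X$ is feasible if and only if $B_d\geq z_d$ for all $d$.

The {\em state} at level $d$ is $s_d=(z_d,m_{d-1})$ for $K=2$, and $s_d=z_d$ for $K=3$. A {\em tail at $s$} is a nonincreasing sequence that satisfies all the conditions $B_d\geq z_d$ when \eqref{eq-state} is started from $s$. Its first entry is its {\em head}. We store a tail by its head, its cost, and a pointer to the rest.

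The zero sequence is a tail at every state with $z\leq0$. Along a tail, $z$ never increases, and a step from $z>0$ leads to $z\geq-2n$. A state with $z>0$ cannot be followed by itself, since this would force all later entries to equal $z$.

For a set $\cC$ of tails, let $\best(\cC,c)$ be a cheapest member with head at most $c$, where ties are resolved toward the smallest head. If $\alpha$ is the head of $\best(\cC,n)$, we define
\[
\Sel(\cC)=\{\best(\cC,\alpha-j):0\leq j<\kappa\},
\]
omitting the members that do not exist. We also put $\Sel(\emptyset)=\emptyset$. The following procedures store at most $\kappa$ tails $\cE(s)$ at each state $s$. If $-2n\leq z\leq0$, then $\cE(s)$ consists of the zero sequence.

\begin{procedure}[Binary code trees]\label{proc-2}
For $z=-2n,\dots,n-1$, do the following. Sets with indices outside the stated ranges are empty.
\begin{enumerate}
\item[(a)] If $z>0$, put $\cE(z,m)=\cG(2z-m,z-m)$ for $1\leq m\leq n$. Then obtain $\cE(z,0)$ by applying $\Sel$ to the union of $\cG(2z,z-1)$ and the set of all $(z+m,z,Y)$, where $1\leq m\leq n-z$ and $Y\in\cE(z,m)$ has head at most $z$.
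\item[(b)] For $0\leq B\leq n$, obtain $\cD(z,B)$ by applying $\Sel$ to the set of all $(B+m,B,Y)$, where $0\leq m\leq n-B$ and $Y\in\cE(z,m)$ has head at most $B$.
\item[(c)] For $-n\leq y\leq2n$, put $\cG(y,z)=\Sel(\cG(y,z-1)\cup\cD(z,y-z))$.
\end{enumerate}
\end{procedure}

\begin{procedure}[Ternary code trees]\label{proc-3}
For $z=1,\dots,n-1$, obtain $\cE(z)$ by applying $\Sel$ to the set of all $(A,B,Y)$ such that $z\leq B\leq A\leq n$, the number $z'=3z-A-B$ is less than $z$, and $Y\in\cE(z')$ has head at most $B$.
\end{procedure}

To evaluate $\Sel$ quickly, we combine two standard structures, the Li Chao tree and the range tree \cite{Bentley}.

\begin{lemma}\label{lem-ds}
Let $\Phi$ be a convex function on the integers that can be evaluated in constant time. Consider items with a real value $v$, an integer key $g$, and a fixed number $D$ of integer attributes. A query specifies an integer $t$ and a box. It asks for an item with attributes in the box that minimizes $v+\Phi(t-g)$, with ties resolved toward the largest key. If all these integers have absolute value $O(n)$, then insertions and queries take $O(\log^{D+1}n)$ time.
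\end{lemma}
\pf By convexity, the preferred one of two items changes at most once as $t$ increases. For $D=0$, use a balanced binary tree over the range of $t$, with at most one item per node. An inserted item is compared with the stored item at the midpoint of the node, and the winner stays. The loser can be preferable on at most one half of the range, and it is passed to that child. A query examines one path. For $D>0$, attach such a tree to each last-level node of a $D$-level range tree. All nodes are created on demand. An insertion or a query visits $O(\log^Dn)$ of these trees. \QEDend

\begin{theorem}\label{th-DP}
For $C\in I$, trees attaining $F_0(C)$ and $F_1(C)$ can be found in time $O(n^2\log^2n)$ for $K=2$, and in time $O(n\log^3n)$ for $K=3$.
\end{theorem}
\pf We first prove that the cheapest member of $\cE(s_0)$ is optimal. Fix an optimal nonincreasing feasible sequence $X$, with states $s_d$, and put $B_{-1}=n$. Call a tail at $s_d$ {\em good} if its head is at most $B_{d-1}$ and its cost is at most that of $(A_d,B_d,\dots)$.

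We claim that if a set $\cC$ of tails at $s_d$ contains a good tail, then so does $\Sel(\cC)$. Let $Y=\best(\cC,n)$ have head $\alpha$. If $\alpha\leq B_{d-1}$, then $Y$ is good. Otherwise, by the rule for ties, $Y$ is strictly cheaper than $(A_d,B_d,\dots)$. So $(A_0,\dots,B_{d-1},Y)$ is feasible and strictly cheaper than $X$. By Lemma~\ref{lem-repair} and the optimality of $X$, we have $\alpha<B_{d-1}+\kappa$. Hence the good tail $\best(\cC,B_{d-1})$ is kept.

At the first level with $z_d\leq0$, the zero sequence is good. If $Y\in\cE(s_{d+1})$ is good, then $(A_d,B_d,Y)$ is a good tail at $s_d$. For $K=3$, it is a candidate for $\cE(s_d)$. For $K=2$, put $y=2z_d-m_{d-1}$. If $z_{d+1}=z_d$, then $m_{d-1}=0$, $B_d=z_d$, and $m_d\geq1$, so this tail is a candidate in step (a). Otherwise it is a candidate for $\cD(z_{d+1},B_d)$, which feeds the sets $\cG(y,\zeta)$ for $z_{d+1}\leq\zeta\leq z_d-m_{d-1}$. All members of these sets are tails at $s_d$, since their second entry is at least $y-\zeta\geq z_d$. In each case, the claim shows that $\cE(s_d)$ contains a good tail. By induction, so does $\cE(s_0)$.

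Next we bound the time. We extend $S$, and the function $\Phi$ below, linearly to convex functions on all integers. In Procedure~\ref{proc-2}, steps (a) and (c) take $O(n)$ time for each $z$. In step (b), we let $B$ increase and insert $Y\in\cE(z,m)$ when $B$ reaches its head. To find the best candidate with head at most $c$, we minimize the cost of $Y$ plus $CS(B+m)$, subject to $m\leq c-B$. This is a query of Lemma~\ref{lem-ds} with key $-m$ and $D=1$. The total time is $O(n^2\log^2n)$.

For Procedure~\ref{proc-3}, define for $0\leq\sigma\leq2n$
\[
\Phi(\sigma)=\min\{CS(A)+(1-C)S(B):A+B=\sigma,\ 0\leq B\leq A\leq n\},
\]
and let $\beta(\sigma)$ be the largest optimal $B$. Since $C\leq1/2$, these are obtained by merging the sorted lists $(Cp_i)$ and $((1-C)p_i)$. Hence $\Phi$ is convex, and both $\beta(\sigma)$ and $\sigma-\beta(\sigma)$ are nondecreasing.

Let a stored tail $Y$ have state $z_Y<z$, head $A_Y$, and cost $v_Y$. Put $\sigma=3z-z_Y$, and let $\sigma_Y$ be the least integer with $\beta(\sigma_Y)\geq A_Y$. By convexity, if there is a candidate $(\sigma-B,B,Y)$ with head at most $c$, the best one has
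\[
B=\max\{\beta(\sigma),\,z,\,A_Y,\,\sigma-c\}.
\]
So it suffices to search the four families below and take the best result. The middle column omits terms that do not depend on $Y$.
\[
\begin{array}{c|l|l}
B&\text{cost}&\text{conditions for a candidate with head at most }c\\\hline
\beta(\sigma)&v_Y+\Phi(3z-z_Y)&\sigma\leq2n,\ \ \beta(\sigma)\geq z,\ \ \sigma-\beta(\sigma)\leq c,\ \ z_Y+\sigma_Y\leq3z\\
z&v_Y+CS(2z-z_Y)&z_Y\geq2z-c,\ \ A_Y\leq z\\
A_Y&v_Y+(1-C)S(A_Y)+CS(3z-z_Y-A_Y)&A_Y\geq z,\ \ z_Y+A_Y\geq3z-c,\ \ z_Y+2A_Y\leq3z\\
\sigma-c&v_Y+(1-C)S(3z-c-z_Y)&3z-2c\leq z_Y\leq2z-c,\ \ z_Y+A_Y\leq3z-c
\end{array}
\]
In the first family, the first three conditions define an interval for $z_Y$. In the third family, we enforce the last condition by delaying the insertion of $Y$ until $z$ is large enough. Each search is then a query of Lemma~\ref{lem-ds} with $D=2$. The key is $z_Y+A_Y$ in the third family and $z_Y$ in the others. The head of a candidate is nonincreasing in the key, so ties are resolved correctly. There are $O(n)$ insertions and queries, which take $O(n\log^3n)$ time. \QEDend

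\subsection{Global optimization}
Let $F=F_0+F_1$, which is concave. An {\em evaluation} at $C$ computes minimizers $(T_0,T_1)$ by Theorem~\ref{th-DP}. It yields $\phi(C)$ and the line $t\mapsto J(T_0,t)+J(T_1,t)$, which lies above $F$ and touches it at $C$.

We maintain an interval $[C_-,C_+]$ with $\phi(C_-)\geq0\geq\phi(C_+)$. The codes found at its ends are $\pi_-$ and $\pi_+$, and their lines are $\ell_-$ and $\ell_+$. Evaluating at the intersection of two such lines is due to Eisner and Severance \cite{ES}. Measuring progress by their distance from $F$ at the solution follows Dadush, Koh, Natura, and V\'egh \cite{DKNV}.

\begin{algorithm}\label{alg-2}\
\begin{enumerate}
\item Put $[C_-,C_+]=I$ and evaluate at both ends.
\item Let $\mu$ be the slope of $\ell_-$ minus the slope of $\ell_+$. If $\mu=0$, output $\pi_-$.
\item Let $\ell_-$ and $\ell_+$ meet at $x$. Evaluate at $x$ and put $\gamma=\ell_-(x)-F(x)$. If $\gamma=0$, output $\pi_-$ when $\phi(x)\leq0$, and $\pi_+$ otherwise.
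\item Evaluate at those points $x+j\gamma/(2\mu)$, $j=-4,\dots,4$, that lie in $(C_-,C_+)$. Among these points and $C_\pm$, choose two consecutive ones $C'_-<C'_+$ with $\phi(C'_-)\geq0\geq\phi(C'_+)$. Take them as the new ends and go to step 2.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th-main}
Algorithm~\ref{alg-2} outputs an optimal code after $O(\min\{b,n\log n\})$ evaluations. Hence an optimal binary (resp.\ ternary) AIFV code can be constructed in time
\[
O(n^2\log^2n\cdot\min\{b,n\log n\})\qquad\bigl(\text{resp. }O(n\log^3n\cdot\min\{b,n\log n\})\bigr).
\]
The construction is strongly polynomial, and the bounds with $n\log n$ hold for arbitrary real probabilities.
\end{theorem}
\pf By Lemma~\ref{lem-range}, the initial interval has the required signs. If $\mu=0$, then $\ell_-=F$ on the whole interval. If $\gamma=0$, then $\ell_-=F$ on $[C_-,x]$ and $\ell_+=F$ on $[x,C_+]$. In both cases the output trees are minimizers at a zero of $\phi$, so they are optimal by Lemma~\ref{lem-opt}.

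Consider any finite number of rounds that reach step 4, and fix a zero $C^*$ of $\phi$ in the last interval. In each round, put
\[
R=(\ell_-(C^*)-F(C^*))+(\ell_+(C^*)-F(C^*)).
\]
By concavity, neither $\mu$ nor $R$ increases from round to round, and $R\leq\mu(C_+-C_-)$. The function $\ell_--F$ is nondecreasing on the interval, the function $\ell_+-F$ is nonincreasing, and both equal $\gamma$ at $x$. Hence $0<\gamma\leq R$.

We show that each round halves $\mu$ or $R$. If $C'_+-C'_-\leq\gamma/(2\mu)$, then the new value of $R$ is at most $\gamma/2\leq R/2$. Otherwise the new interval is $[x+\delta,C_+]$ or $[C_-,x-\delta]$, where $\delta=2\gamma/\mu$. By symmetry, consider the first case, and let $\ell$ be the line found at $x+\delta$. Then
\[
\ell(x)\geq F(x)=\ell_+(x)-\gamma,\qquad\ell(x+\delta)=F(x+\delta)\leq\ell_+(x+\delta).
\]
So the slope of $\ell$ exceeds that of $\ell_+$ by at most $\gamma/\delta=\mu/2$.

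Both $\mu$ and $R$ are integer combinations of the $2n$ fixed numbers $p_i$ and $C^*p_i$, with coefficients $O(n)$. By Lemma~\ref{lem-count}, each of them is halved $O(n\log n)$ times.

If the probabilities have a common denominator $Q\leq2^b$, then $1/Q\leq\mu\leq2$, and $x$ has a denominator at most $2Q$. Therefore $1/(2Q^2)\leq\gamma\leq R\leq1$, and there are $O(b)$ rounds. Each evaluation point is determined by three lines, so all numbers have $O(b+\log n)$ bits. The time bounds follow from Theorem~\ref{th-DP}. \QEDend

\section{Performance of the constructions}\label{sec-5}
The following table compares the worst-case running times. For $K\geq3$, we know of no earlier explicit bound, although the framework of \cite{GP} gives a bound polynomial in $n$, $K$, and $b$ once it is supplied with a polynomial-time construction of the trees.
\begin{center}
\begin{tabular}{c|c|c|c}
&Earlier result&This paper, $b$-bit input&This paper, any input\\\hline
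$K=2$&$O(n^3b)$ \cite{GH1,GH2}&$O(n^2b\log^2n)$&$O(n^3\log^3n)$\\
$K=3$&finitely many integer programs \cite{YTH}&$O(nb\log^3n)$&$O(n^2\log^4n)$\\
$K\geq4$&general methods \cite{DGZ,GP}&${\rm poly}(n,K)$&${\rm poly}(n,K)$
\end{tabular}
\end{center}
When the probabilities are frequencies counted in a text whose length is polynomial in $n$, we have $b=O(\log n)$. The binary and ternary bounds then become $O(n^2\log^3n)$ and $O(n\log^4n)$. The polynomial for $K\geq4$ has a high degree because of the ellipsoid method.

\section{Conclusion}\label{sec-6}
We showed that optimal AIFV codes can be constructed in strongly polynomial time for every code alphabet, with polynomial dependence on its size. We also reduced the construction of the trees for a given cost to nearly quadratic time in the binary case and to nearly linear time in the ternary case.

We have not reached the $O(n\log n)$ bound of Huffman coding. The binary state $(z,m)$ still has two dimensions, and the search for the cost contributes the factor $\min\{b,n\log n\}$. It is open whether either can be avoided. It is also open whether optimal binary AIFV-$m$ codes can be constructed in time polynomial in both $n$ and $m$.

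\end{document}
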